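# A word-length proof of the embedding theorem for the free abelian topological group on the unit interval

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leiderman, Morris and Pestov determined the completely regular spaces $X$ for which the free abelian topological group $A(X)$ embeds into $A(I)$, where $I=[0,1]$. We give a short elementary proof of their theorem, with all seven of its equivalent conditions. The embedding is a weighted telescoping sum, and it is verified by a single inequality between lengths of words. No locally convex spaces, selection theorems or completeness theorems for free groups are needed. Kolmogorov's Superposition Theorem is replaced by a counting lemma, which we prove in full.

## §1. Introduction

A free abelian group contains no subgroup of larger rank. For free abelian topological groups one might expect the dimension of the basis to obey the same rule, so that $A(I)$ would contain no copy of $A(I^2)$. Which groups $A(X)$ does $A(I)$ contain? The corresponding question for the free topological group $F(I)$ was studied first. Nickolas [11] embedded $F(X)$ into $F(I)$ for every finite-dimensional compact metrizable $X$, and Katz, Morris and Nickolas obtained the next two results.

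**Theorem 1.1** [7]. *For each closed subspace $X$ of $F(I)$, the group $F(I)$ has a closed subgroup topologically isomorphic to $F(X)$.*

**Theorem 1.2** [6]. *The group $A(I)$ has a closed subgroup topologically isomorphic to $A(\mathbb R)$.*

The full answer is due to Leiderman, Morris and Pestov [9, Theorem 4.1]. In both the abelian and the non-abelian case, the admissible spaces are the $k_\omega$-spaces whose compact subsets are metrizable and finite-dimensional.

Their proof, the only one known to us, passes through the free locally convex space $L(X)$. Kolmogorov's Superposition Theorem [8] gives an embedding for the weak topologies. The Open Mapping Theorem, Michael's Selection Theorem, and theorems of Arhangel'skiĭ and of Flood and Uspenskiĭ transfer it to the free locally convex topologies. A theorem of Tkachenko and Theorem 1.2 then lead back to $A(I)$. The other implications use Theorem 1.1, the completeness of $A(X)$, and Zarichnyĭ's theorem that $A(I)$ and $F(I)$ are homeomorphic to open subsets of $\mathbb R^\infty$.

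In this paper we prove the whole theorem (Theorem 4.1 below) without any of these results. Beyond the existence of free topological groups, we use only Graev's description of the topology of $A(I)$ and $F(I)$, and textbook topology. The embedding is
$$\Phi=\sum_{n\ge1} n\,\theta_n\circ(p_n-p_{n-1}).$$
Here $p_n$ truncates a sequence after $n$ terms, and the homomorphisms $\theta_n:A(I^n)\to A(I)$ use disjoint sets of letters and never shorten a word. The length of $\Phi(w)$ bounds both the length of $w$ and the number of coordinates that occur in $w$. Compactness does the rest.

Several ingredients are borrowed. Formal sums of functions with values in disjoint intervals occur in [9]. Recognizing free topological subgroups by word length goes back to Graev [3] and to Mack, Morris and Ordman [10], and is the method of [6, 7, 11]. The proof of Lemma 3.2 uses Kolmogorov's shifted grids [8] and the category argument of Hedberg [4] and Kahane [5]. Its conclusion is a form of Sternfeld's uniform separation of points, whose analogue for measures is dual to the Superposition Theorem [13, 14]. Our contribution is the direct passage from this inequality to the embedding (Lemma 3.3), together with elementary proofs of the remaining implications. The companion result of [9] on $L(X)$ is not treated here.

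## §2. Preliminaries

All spaces are completely regular and Hausdorff.

**Definition 2.1** [1, 3]. The (Markov) *free topological group* $F(X)$ is a topological group containing $X$ as a subspace, such that each continuous map from $X$ to a topological group has a unique extension to a continuous homomorphism on $F(X)$. Restricting to abelian groups gives the *free abelian topological group* $A(X)$.

Algebraically, these are the free group and the free abelian group on the set $X$. We write $G(X)$ for either of them, and $|w|$ for the length of the reduced word $w$. Thus $|\sum_x w_x\,x|=\sum_x|w_x|$ in $A(X)$. A number $t\in I$ regarded as a letter of $G(I)$ is written $[t]$.

For $K\subset X$, let $G_N(K)\subset G(X)$ consist of the words of length at most $N$ with letters in $K$. It is a continuous image of $(K\oplus K^{-1}\oplus\{e\})^N$. Hence it is compact if $K$ is compact, and compact metrizable if $K$ is.

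**Definition 2.2.** A *$k_\omega$-decomposition* of $X$ is a cover by compact sets $X_1\subset X_2\subset\cdots$ such that every set having closed intersection with each $X_n$ is closed. A space admitting one is a *$k_\omega$-space*.

A map on such a space is continuous if it is continuous on each $X_n$. Every compact subset lies in some $X_n$. A closed subspace $C$ has the $k_\omega$-decomposition $(C\cap X_n)$.

The space $\mathbb R^\infty=\varinjlim\mathbb R^n$ of finitely supported real sequences has the $k_\omega$-decomposition $([-n,n]^n)$. Its closed subspace $I^\infty=\bigcup_n I^n$ has the $k_\omega$-decomposition $(I^n)$.

**Theorem 2.3** (Graev [3]; see also [1, §7.4]). *The sets $G_N(I)$, $N\ge1$, form a $k_\omega$-decomposition of $G(I)$.* ∎

From dimension theory we need the Menger–Nöbeling Theorem and a case of the Countable Sum Theorem.

**Theorem 2.4** [2]. *Let $K$ be a compact metrizable space.*

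(a) *If $K$ is finite-dimensional, then it embeds into some cube $I^m$.*

(b) *If $K$ is a countable union of compact sets, each embeddable into $I^N$, then $\dim K\le N$.* ∎

**Remark 2.5.** If a space is a countable union of compact metrizable subspaces, then each closed subset $C$ is the zero set of a continuous function into $I$. Indeed, the complement of $C$ is $\sigma$-compact. It is therefore covered by countably many sets $\{g_j>0\}$, where the $g_j$ are continuous functions into $I$ vanishing on $C$. Take $\sum_{j\ge1}2^{-j}g_j$.

## §3. Auxiliary constructions

All our embeddings are verified by the following standard test.

**Lemma 3.1.** *Let $(Z_N)$ be a $k_\omega$-decomposition of $Z$, and let $\varphi:P\to Z$ be a continuous injection. If each $\varphi^{-1}(Z_N)$ lies in a compact set $K_N\subset P$, then $\varphi$ is a closed embedding.*

*Proof.* If $C\subset P$ is closed, then $\varphi(C)\cap Z_N=\varphi(C\cap K_N)\cap Z_N$ is compact for every $N$. So $\varphi(C)$ is closed. ∎

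Fix the pairwise disjoint intervals $J_n=[\frac1{2n+1},\frac1{2n}]\subset I$, $n\ge1$.

**Lemma 3.2.** *For each $n\ge1$ there is a continuous homomorphism $\theta_n:A(I^n)\to A(I)$, whose values have all their letters in $J_n$, such that $|\theta_n(w)|\ge|w|$ for all $w$.*

*Proof.* Put $Y=I^n\times\{0,\dots,2n\}$. For $k\ge1$, divide $I$ into $(2n+1)k$ equal segments and colour their interiors cyclically with the colours $0,\dots,2n$. Let
$$Y_k=\{(x,i)\in Y:\ \text{no coordinate of $x$ has colour $i$}\}.$$
This set is a finite union of pairwise disjoint closed boxes, possibly degenerate, with edges shorter than $1/k$. The coordinates of a point show at most $n$ colours, so
$$\text{for each $x\in I^n$, at least $n+1$ of the $2n+1$ points $(x,i)$ lie in $Y_k$.}\tag{1}$$

Give $C(Y)$ the uniform metric. Let $U_k\subset C(Y)$ consist of the functions that send distinct boxes of $Y_k$ to disjoint sets. It is open, because the boxes are compact.

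Let $g\in C(Y)$ and $\varepsilon>0$. For all large $k$, the oscillation of $g$ on each box $B$ of $Y_k$ is less than $\varepsilon$. We can then choose pairwise distinct numbers $c_B$ with $|c_B-g|\le2\varepsilon$ on $B$. By Tietze's theorem, some $h\in C(Y)$ with $|h|\le 2\varepsilon$ equals $c_B-g$ on each $B$, and then $g+h\in U_k$. Hence each open set $\bigcup_{k\ge l}U_k$ is dense. By Baire's theorem, some $f$ belongs to $U_k$ for infinitely many $k$. After an affine rescaling of its values, we may assume $f(Y)\subset J_n$.

Define the continuous homomorphism $\theta_n$ on generators by
$$\theta_n(x)=\sum_{i=0}^{2n}[f(x,i)].$$
Let $w=\sum_{x\in S}w_x\,x$, with $S$ finite. Choose $k$ with $f\in U_k$, so large that no box of $Y_k$ contains two points of $S\times\{0,\dots,2n\}$. Split the sum
$$\theta_n(w)=\sum_{x\in S}\sum_{i=0}^{2n}w_x\,[f(x,i)]=a+b,$$
where $a$ collects the terms with $(x,i)\in Y_k$. The letters of these terms are pairwise distinct, so (1) gives $|a|\ge(n+1)|w|$ and $|b|\le n|w|$. Therefore $|\theta_n(w)|\ge|a|-|b|\ge|w|$. ∎

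**Lemma 3.3.** *If $X$ is closed in $I^\infty$, then $A(X)$ is topologically isomorphic to a closed subgroup of $A(I)$.*

*Proof.* As abstract groups, $A(X)$ and all the $A(I^n)$ are subgroups of $A(I^\infty)$. For $n\ge1$, let $p_n$ be the endomorphism of $A(I^\infty)$ that sends each generator $x$ to the generator $(x_1,\dots,x_n,0,0,\dots)$. Let $p_0$ be the zero endomorphism, and put $d_n=p_n-p_{n-1}$. For each $w$ we have $d_nw\in A(I^n)$, and $p_nw=w$ for all large $n$. So only finitely many $d_nw$ are nonzero, and their sum is $w$.

Define a homomorphism $\Phi:A(X)\to A(I)$ by
$$\Phi(w)=\sum_{n\ge1}n\,\theta_n(d_nw).$$
On $X\cap I^N$ it is the sum of the $N$ continuous maps $x\mapsto n\theta_n(p_nx)-n\theta_n(p_{n-1}x)$, $n\le N$. Hence $\Phi$ is continuous on $X$, and therefore on $A(X)$.

Since the intervals $J_n$ are disjoint, different summands of $\Phi(w)$ have no letter in common. By Lemma 3.2,
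$$|\Phi(w)|=\sum_n n\,|\theta_n(d_nw)|\ \ge\ \sum_n n\,|d_nw|\ \ge\ |w|.\tag{2}$$
In particular, $\Phi$ is injective. If $|\Phi(w)|\le N$, then (2) gives $|w|\le N$ and $d_nw=0$ for all $n>N$. Thus $w=p_Nw$, and $w$ belongs to the compact set $A_N(X\cap I^N)$. Apply Theorem 2.3 and Lemma 3.1. ∎

In the non-abelian case we use the familiar free basis formed by conjugates of a spare letter.

**Lemma 3.4.** *If $X$ is closed in $I^\infty$, then $F(X)$ is topologically isomorphic to a closed subgroup of $F(I)$.*

*Proof.* Choose homeomorphisms $\gamma_n:I\to J_n$, and define $u:I^\infty\to F(I)$ by
$$u(x)=\prod_{n\ge1}\big([\gamma_n(x_n)]\,[\gamma_n(0)]^{-1}\big)^n,$$
with the factors in increasing order of $n$. The factors with $x_n=0$ are trivial, and the others form a reduced word. Consequently $u$ is injective, and $|u(x)|\le N$ implies $x\in I^N$. Also, $u$ is continuous on each cube, hence continuous.

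The letter $c=[1]$ occurs in no $u(x)$. Let $\Psi:F(X)\to F(I)$ be the continuous homomorphism with $\Psi(x)=u(x)\,c\,u(x)^{-1}$ for $x\in X$. Write a nontrivial $w\in F(X)$ as $y_1^{k_1}\cdots y_r^{k_r}$, where $y_j\in X$, $y_j\ne y_{j+1}$ and $k_j\ne0$. Then
$$\Psi(w)=v_1c^{k_1}v_2c^{k_2}\cdots v_rc^{k_r}u(y_r)^{-1},$$
where $v_1=u(y_1)$ and $v_j=u(y_{j-1})^{-1}u(y_j)$ for $j\ge2$. No $v_j$ contains $c$, and $v_2,\dots,v_r$ are nontrivial. So the displayed word is reduced once each $v_j$ is reduced. As $u(y_j)=v_1\cdots v_j$, we obtain
$$|\Psi(w)|\ge\sum_j|k_j|+\sum_j|v_j|\ge|w|+\max_j|u(y_j)|.$$
Thus $\Psi$ is injective, and $|\Psi(w)|\le N$ implies $w\in F_N(X\cap I^N)$. Apply Theorem 2.3 and Lemma 3.1. ∎

The last lemma is well known in the theory of $\mathbb R^\infty$-manifolds (cf. [12]).

**Lemma 3.5.** *A $k_\omega$-space $X$ whose compact subsets are metrizable and finite-dimensional admits a closed embedding into $I^\infty$.*

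*Proof.* Let $(X_n)$ be a $k_\omega$-decomposition, and put $X_0=\varnothing$. The space $X$ is Lindelöf, hence normal. By Theorem 2.4(a) and Tietze's theorem, there are continuous maps $g_n:X\to I^{m_n}$ with $g_n$ injective on $X_n$. By Remark 2.5, there are continuous $h_n:X\to I$ with $h_n^{-1}(0)=X_{n-1}$. Put
$$\varphi=(h_1,\ h_1g_1,\ h_2,\ h_2g_2,\ \dots).$$
On $X_N$ all entries with index $n>N$ vanish, so $\varphi$ is a continuous map into $I^\infty$.

The first $n$ with $h_{n+1}(x)=0$ is the one for which $x\in X_n\setminus X_{n-1}$. For this $n$ we have $h_n(x)>0$. So $\varphi(x)$ determines $n$, then $g_n(x)$, and then $x$; that is, $\varphi$ is injective. Finally, $\varphi(x)\in I^N$ forces $h_{N+1}(x)=0$, which means $x\in X_N$. Apply Lemma 3.1. ∎

## §4. Main results

**Theorem 4.1** (Leiderman, Morris and Pestov [9]). *The following properties of a completely regular space $X$ are equivalent.*

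(i) *$A(X)$ is topologically isomorphic to a subgroup of $A(I)$.*

(ii) *$F(X)$ is topologically isomorphic to a subgroup of $F(I)$.*

(iii) *$X$ admits a closed embedding into $A(I)$.*

(iv) *$X$ admits a closed embedding into $F(I)$.*

(v) *$X$ admits a closed embedding into $\mathbb R^\infty$.*

(vi) *$X$ is a $k_\omega$-space whose compact subsets are metrizable and finite-dimensional.*

(vii) *$X$ is a $k_\omega$-space whose compact subsets are finite-dimensional, and $X$ is submetrizable, that is, it has a continuous injection into a metrizable space.*

*Proof.* (vi) ⇒ (i), (ii), (v): By Lemma 3.5 we may regard $X$ as a closed subspace of $I^\infty$, and hence of $\mathbb R^\infty$. Apply Lemmas 3.3 and 3.4.

(v) ⇒ (vii): A closed subspace of $\mathbb R^\infty$ is a $k_\omega$-space, and each of its compact subsets lies in some $[-n,n]^n$. Its inclusion into the metrizable product $\mathbb R^{\mathbb N}$ is continuous.

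(vii) ⇒ (vi): A continuous injection of a compact space into a metrizable space is an embedding.

(i) ⇒ (iii) and (ii) ⇒ (iv): We write both groups multiplicatively and identify $G(X)$ with a topological subgroup of $G(I)$. Suppose that some $z\in G(I)\setminus X$ lies in the closure of $X$. By Remark 2.5, there is a continuous $\rho:G(I)\to I$ vanishing exactly at $z$. The function $1/\rho$ on $X$ extends to a continuous homomorphism $\chi:G(X)\to\mathbb R$.

Choose a neighbourhood $V$ of the identity in $G(I)$ with $|\chi|<1$ on $V\cap G(X)$, and a neighbourhood $W$ of $z$ with $W^{-1}W\subset V$. For $x,y\in W\cap X$,
$$\Big|\frac1{\rho(y)}-\frac1{\rho(x)}\Big|=|\chi(x^{-1}y)|<1.$$
So $1/\rho$ is bounded on $W\cap X$. This is impossible, because $z$ lies in the closure of $W\cap X$ and $\rho(z)=0$. Hence $X$ is closed in $G(I)$.

(iii) ⇒ (vi) and (iv) ⇒ (vi): Property (vi) passes to closed subspaces. By Theorem 2.3, it is therefore enough to show that each compact metrizable space $G_N(I)$ is finite-dimensional.

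Fix $1\le r\le N$, signs $\varepsilon_1,\dots,\varepsilon_r\in\{\pm1\}$, and an integer $k\ge1$. Consider the compact set of all $t\in I^r$ such that
$$|t_j-t_{j+1}|\ge1/k\quad\text{whenever }\varepsilon_j\ne\varepsilon_{j+1}.$$
In the abelian case, require also that $t_1\le\dots\le t_r$. For such $t$, the word $[t_1]^{\varepsilon_1}\cdots[t_r]^{\varepsilon_r}$ admits no cancellation and determines $t$. These words therefore form a homeomorphic copy of a compact subset of $I^r$. The countably many sets so obtained, together with $\{e\}$, cover $G_N(I)$. By Theorem 2.4(b), $\dim G_N(I)\le N$. ∎

**Remark 4.2.** For compact $X\subset I^n$ the telescoping sum is unnecessary. By Theorem 2.3 and Lemmas 3.1 and 3.2, the homomorphism $\theta_n$ already embeds $A(X)$ into $A(I)$. In particular, $A(I^2)$ embeds into $A(I)$ by sending each point of the square to a sum of five letters.

**Remark 4.3.** Lemma 3.3 uses the integrality of the coefficients at one point: a nonzero word has length at least $1$, so $n|d_nw|\le N$ forces $d_nw=0$ for $n>N$. With real coefficients this step fails. This agrees with the observation in [9] that $L(\mathbb R)$ does not embed into $L(I)$, although $A(\mathbb R)$ embeds into $A(I)$.

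## References

1. A. V. Arhangel'skii and M. G. Tkachenko, *Topological Groups and Related Structures*, Atlantis Press/World Scientific, 2008.
2. R. Engelking, *Dimension Theory*, North-Holland, 1978.
3. M. I. Graev, Free topological groups, *Izv. Akad. Nauk SSSR Ser. Mat.* **12** (1948), 279–324.
4. T. Hedberg, The Kolmogorov superposition theorem, appendix to H. S. Shapiro, *Topics in Approximation Theory*, Lecture Notes in Math. **187**, Springer, 1971.
5. J.-P. Kahane, Sur le théorème de superposition de Kolmogorov, *J. Approx. Theory* **13** (1975), 229–234.
6. E. Katz, S. A. Morris and P. Nickolas, A free subgroup of the free abelian topological group on the unit interval, *Bull. London Math. Soc.* **14** (1982), 399–402.
7. E. Katz, S. A. Morris and P. Nickolas, Characterization of bases of subgroups of free topological groups, *J. London Math. Soc.* (2) **27** (1983), 421–426.
8. A. N. Kolmogorov, On the representation of continuous functions of many variables by superposition of continuous functions of one variable and addition, *Dokl. Akad. Nauk SSSR* **114** (1957), 953–956.
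9. A. G. Leiderman, S. A. Morris and V. G. Pestov, The free abelian topological group and the free locally convex space on the unit interval, *J. London Math. Soc.* (2) **56** (1997), 529–538. We follow the version arXiv:funct-an/9212001.
10. J. Mack, S. A. Morris and E. T. Ordman, Free topological groups and the projective dimension of a locally compact abelian group, *Proc. Amer. Math. Soc.* **40** (1973), 303–308.
11. P. Nickolas, Subgroups of the free topological group on $[0,1]$, *J. London Math. Soc.* (2) **12** (1976), 199–205.
12. K. Sakai, On $\mathbb R^\infty$-manifolds and $Q^\infty$-manifolds, *Topology Appl.* **18** (1984), 69–79.
13. Y. Sternfeld, Uniformly separating families of functions, *Israel J. Math.* **29** (1978), 61–91.
14. Y. Sternfeld, Hilbert's 13th problem and dimension, in *Geometric Aspects of Functional Analysis (1987–88)*, Lecture Notes in Math. **1376**, Springer, 1989, 1–49.
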